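\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diw}{div}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\title[The obstacle problem with H\"older coefficients: a short proof]
{A short proof of free boundary regularity for the obstacle problem with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

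\begin{document}

\begin{abstract}
The theorem of Andreucci and Focardi on the free boundary of the obstacle problem with H\"older continuous coefficients is derived directly from linear elliptic estimates and Whitney's extension theorem. The monotonicity formulas of Weiss and Monneau, the epiperimetric inequality and the known case of the Laplacian are not used. Regular points are treated by linearization, and singular points by one application of Green's identity.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Caffarelli's description of the free boundary in the classical obstacle problem has been carried over, in a series of papers, to divergence form operators with less and less regular coefficients \cite{FGS15,Ger,FGS20,AF}. The H\"older continuous case is due to Andreucci and Focardi \cite{AF}. This note gives a short proof of their theorem which takes no regularity result on obstacle problems for granted, not even for the Laplacian.

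Let $\Omega\subset\R^n$, $n\geq2$, be bounded and open, and let $\psi\in C^{1,1}_{\rm loc}(\Omega)$ and $g\in H^{1/2}(\partial\Omega)$ satisfy $\psi\leq g$ on $\partial\Omega$. We denote by $w$ the minimizer of
\[
\mathcal E(v):=\int_\Omega\big(\langle\A\nabla v,\nabla v\rangle+2hv\big)\dd x
\]
in the class $\mathcal K_{\psi,g}$ of functions $v\in W^{1,2}(\Omega)$ with $v\geq\psi$ a.e.\ and with trace $g$. The hypotheses are those of \cite{AF}:
\begin{itemize}
\item[(H1)] $\A:\Omega\to\R^{n\times n}$ is symmetric, and $\Lambda^{-1}\Id\leq\A\leq\Lambda\,\Id$ for some $\Lambda\geq1$;
\item[(H2)] the distribution $f:=h-\diw(\A\nabla\psi)$ is a bounded function, and $f>c_0>0$;
\item[(H3)] $\A$ and $f$ are of class $C^{0,\alpha}$, with $\alpha\in(0,1]$.
\end{itemize}

\begin{theorem}\label{t:main}
Assume (H1)--(H3). Let $\beta=\alpha$ if $\alpha<1$, and let $\beta\in(0,1)$ be arbitrary if $\alpha=1$. Then $w\in C^{1,\beta}_{\rm loc}(\Omega)$, and the free boundary $\partial\{w=\psi\}\cap\Omega$ is the disjoint union of two sets $\Reg(w)$ and $\Sing(w)$ with the following properties.
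\begin{itemize}
\item[(i)] $\Reg(w)$ is relatively open in the free boundary, and near each of its points the free boundary is an $(n-1)$-dimensional submanifold of class $C^{1,\beta}$.
\item[(ii)] $\Sing(w)=\bigcup_{k=0}^{n-1}S_k$, where $S_k$ is covered by countably many $k$-dimensional submanifolds of class $C^1$.
\end{itemize}
\end{theorem}

The decomposition is the usual one. We show that the blow up limit is unique at every free boundary point, and that it is a half-space solution on $\Reg(w)$ and a quadratic form with $k$-dimensional kernel on $S_k$. The statement differs from \cite[Theorem~1.1]{AF} in two respects. First, the exponent in (i) is explicit. Second, for $\alpha=1$ the arXiv version of \cite{AF}, read literally, also asserts that $w\in C^{1,1}_{\rm loc}(\Omega)$. This endpoint assertion is false even when the obstacle is not touched (see Remark~\ref{r:endpoint}). Everything else in that theorem is proved here.

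For the Laplacian the result goes back to Caffarelli \cite{Caf77,Caf80,Caf98}. The proof in \cite{Caf98} uses the boundary Harnack principle at regular points and the Alt--Caffarelli--Friedman formula at singular ones. Weiss \cite{Weiss} and Monneau \cite{Mon} found a variational route, which was adapted to Lipschitz coefficients in \cite{FGS15}, to Sobolev coefficients in \cite{Ger,FGS20}, and to H\"older coefficients in \cite{AF}. The last paper establishes perturbed versions of the formulas of Weiss and Monneau. It then concludes by means of the nondegeneracy theorem of Blank and Hao \cite{BH} and the analysis in \cite[Section~4]{FGS15}, which in turn relies on the classification of homogeneous global solutions and on Weiss' epiperimetric inequality.

Our main simplification concerns singular points. Testing the equation with the Hessian of the fundamental solution produces a matrix $M(r)$ of trace one, which plays the role of the Hessian of $w-\psi$ at scale $r$. Its derivative is an integral over the contact set, up to an integrable error. From this one reads off that the distance from $M(r)$ to a \emph{strictly} positive matrix of trace one is almost monotone, and uniqueness and continuity of the blow ups follow at once. Since the identity is linear in the solution, variable coefficients cost one error term. The argument is a finite dimensional counterpart of Monneau's, but it does not need Weiss' formula. The idea of following the quadratic harmonic part of a solution across scales is due to Andersson, Shahgholian and Weiss (see \cite{ASW} and also \cite{ALS}), and comparison polynomials other than the blow up are used in Monneau's formula in \cite{CFL}. A different approach to singular points without monotonicity formulas, designed for fully nonlinear operators, was developed by Savin and Yu \cite{SY}.

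The other steps are short versions of known ideas. The dichotomy between regular and singular points follows Caffarelli's scheme, based on the convexity of global solutions \cite{Caf80,Caf98}; second differences are a standard tool for this (cf.\ \cite[Chapter~5]{FR}). At regular points we prove an improvement of flatness in the spirit of De Silva \cite{DS}. The linearization around rotated and translated half-space solutions appears in the work of Aleksanyan and Kuusi on homogenization \cite[Section~5]{AK}. We obtain the required compactness from a barrier and from a perturbed form of the familiar fact that the modulus of the difference of two solutions is subharmonic (cf.\ \cite[Lemma~2.13]{EFW}).

Section~\ref{s:prel} lists the quoted results and proves the basic estimates. Blow up limits are studied in Section~\ref{s:blowup}, and Theorem~\ref{t:main} is deduced in Section~\ref{s:fb}.

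\section{Preliminaries}\label{s:prel}

\subsection{Notation and quoted results}
Matrices carry the Euclidean norm $\|\cdot\|$, and $t_+:=\max\{t,0\}$. As $\Omega$ is bounded, Lipschitz functions on $\Omega$ are $\beta$-H\"older continuous for all $\beta<1$. We therefore assume throughout the proof that $\alpha=\beta<1$.

Besides elementary facts on Sobolev, harmonic and subharmonic functions, we use the following three estimates \cite[Theorems~8.17, 8.18, 8.32 and Corollary~8.36]{GT}. Let $\A$ satisfy (H1) and (H3) in $B_1$, and let $v\in W^{1,2}_{\rm loc}(B_1)$ be a nonnegative solution of $\diw(\A\nabla v)=b\in L^\infty(B_1)$. Then $v\in C^{1,\alpha}_{\rm loc}(B_1)$, and
\begin{align}
\sup_{B_{1/2}}v&\leq C\big(v(0)+\|b\|_{L^\infty(B_1)}\big),\label{e:harnack}\\
\sup_{B_{1/2}}v&\leq C\|v\|_{L^2(B_{3/4})}\qquad\text{if }b\geq0,\label{e:moser}\\
\|v\|_{C^{1,\alpha}(B_{1/2})}&\leq C\big(\|v\|_{L^\infty(B_1)}+\|b\|_{L^\infty(B_1)}\big).\label{e:schauder}
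\end{align}
The constants depend on $n$ and $\Lambda$, and the last one also on $\alpha$ and $\|\A\|_{C^{0,\alpha}}$. We also need a special case of Whitney's extension theorem (\cite[Section~6.5]{EG}, \cite[Chapter~VI, Theorem~4]{Stein}).

\begin{theorem}[Whitney]\label{t:whitney}
Let $E\subset\R^n$ be compact and $a:E\to\R^n$ continuous, with $\langle a(y),y'-y\rangle=o(|y'-y|)$ uniformly for $y,y'\in E$. Then there is $G\in C^1(\R^n)$ with $G=0$ and $\nabla G=a$ on $E$. If $a\in C^{0,\alpha}(E)$ and $|\langle a(y),y'-y\rangle|\leq C|y'-y|^{1+\alpha}$, one can take $G\in C^{1,\alpha}(\R^n)$.
\end{theorem}

\subsection{The zero obstacle problem}
Set $u:=w-\psi\geq0$ and $\Gamma_u:=\partial\{u=0\}\cap\Omega$. The next two propositions are known (cf.\ \cite{AF,BH}); their proofs are short and we include them.

\begin{proposition}\label{p:pde}
In the sense of distributions,
\begin{equation}\label{e:pde}
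\diw(\A\nabla u)=f-\zeta,\qquad\text{with}\quad 0\leq\zeta\leq f\chi_{\{u=0\}}.
\end{equation}
In particular, $u$ and $w$ belong to $C^{1,\alpha}_{\rm loc}(\Omega)$.
\end{proposition}

\begin{proof}
By minimality, $\int(\langle\A\nabla u,\nabla\phi\rangle+f\phi)\dd x\geq0$ for every bounded, compactly supported $\phi\in W^{1,2}(\Omega)$ with $u+\phi\geq0$. Let $\varphi\in C^\infty_c(\Omega)$, $0\leq\varphi\leq1$. The choice $\phi=\varphi$ gives $\diw(\A\nabla u)\leq f$. The choice $\phi=-\varphi\min\{u,\eps\}$ gives, after discarding a nonnegative term,
\[
\int_\Omega\min\{u/\eps,1\}\big(\langle\A\nabla u,\nabla\varphi\rangle+f\varphi\big)\dd x\leq0 .
\]
Let $\eps\downarrow0$. Since $\nabla u=0$ a.e.\ on $\{u=0\}$, we get $\diw(\A\nabla u)\geq f\chi_{\{u>0\}}$.
\end{proof}

We fix a Borel representative of $\zeta$ for which the inequalities in \eqref{e:pde} hold everywhere.

\begin{proposition}\label{p:growth}
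There are $C,\vartheta>0$, depending only on $n,\Lambda,c_0,\|f\|_{L^\infty}$, such that every nonnegative solution $u$ of \eqref{e:pde} in a ball $B_s(y)$ satisfies
\[
\sup_{B_{s/2}(y)}u\leq Cs^2\quad\text{if }u(y)=0,\qquad\qquad
\sup_{B_s(y)}u\geq\vartheta s^2\quad\text{if }y\in\overline{\{u>0\}}.
\]
\end{proposition}

\begin{proof}
The first bound is \eqref{e:harnack} for $v:=s^{-2}u(y+s\,\cdot)$. For the second, by continuity we may assume $u(y)>0$. Let $S(s):=s^{-2}\sup_{B_s(y)}u=\sup_{B_1}v$, and take $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{3/4}$. Testing the equation of $v$ with $\eta^2v$, and using $\zeta u=0$ and Young's inequality, we find
\[
c_0\int_{B_1}\eta^2v\dd x\leq\Lambda\int_{B_1}v^2|\nabla\eta|^2\dd x\leq CS(s)^2 .
\]
Hence $\int_{B_{3/4}}v^2\dd x\leq CS(s)^3$, and \eqref{e:moser} gives $S(s/2)\leq C_0S(s)^{3/2}$. If $S(s)<\vartheta:=C_0^{-2}$, then $S(2^{-j}s)<\vartheta$ for every $j$, which contradicts $u(y)>0$.
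\end{proof}

\subsection{Rescalings}
Fix a compact set $K\subset\Omega$. From now on constants may depend on $K$ and on the data, but not on the point $x_0\in\Gamma_u\cap K$. We normalize the coefficients as in \cite{FGS15}, by setting
\[
\LL(x_0):=f(x_0)^{-1/2}\A(x_0)^{1/2},\qquad
u_r(x)=u_{x_0,r}(x):=\frac{u(x_0+r\LL(x_0)x)}{r^2}.
\]
Then $u_{rs}=s^{-2}u_r(s\,\cdot)$, and
\begin{equation}\label{e:pde r}
\diw(\A_r\nabla u_r)=f_r-\zeta_r,\qquad 0\leq\zeta_r\leq f_r\chi_{\{u_r=0\}},
\end{equation}
where $\A_r(x)$, $f_r(x)$, $\zeta_r(x)$ are the values of $\A(x_0)^{-1/2}\A\,\A(x_0)^{-1/2}$, $f/f(x_0)$, $\zeta/f(x_0)$ at $x_0+r\LL(x_0)x$. By (H3), Proposition~\ref{p:growth} and \eqref{e:schauder}, there are $r_0>0$ and $\vartheta\in(0,\frac12)$ such that for $r\leq r_0$
\begin{gather}
\|\A_r-\Id\|_{L^\infty(B_2)}+\|f_r-1\|_{L^\infty(B_2)}\leq Cr^\alpha,\qquad
\|u_r\|_{C^{1,\alpha}(B_2)}\leq C,\label{e:bounds}\\
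\sup_{B_s(y)}u_r\geq\vartheta s^2\qquad\text{if }y\in\overline{\{u_r>0\}}\text{ and }B_s(y)\subset B_2.\label{e:nondeg}
\end{gather}

By a \emph{global solution} we mean a function $v\in C^1(\R^n)$ with
\[
v\geq0,\qquad\chi_{\{v>0\}}\leq\Delta v\leq1,\qquad 0\in\partial\{v>0\}.
\]
If $x_k\in\Gamma_u\cap K$ and $r_k\to0$, then by \eqref{e:pde r}--\eqref{e:nondeg}, used at the scales $Rr_k$ with $R$ arbitrary, a subsequence of $u_{x_k,r_k}$ converges in $C^1_{\rm loc}(\R^n)$ to a global solution. Proposition~\ref{p:growth} and \eqref{e:schauder} also apply to any global solution $v$. Hence every sequence of its rescalings $v_s:=s^{-2}v(s\,\cdot)$, $s>0$, has a subsequence converging in $C^1_{\rm loc}(\R^n)$ to a global solution.

Two families of functions will serve as models:
\[
H_\ell:=\tfrac12(\ell_+)^2\quad(\ell\in\mathcal A),\qquad\qquad
q_P(x):=\tfrac12\langle Px,x\rangle\quad(P\in\mathcal P).
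\]
Here $\mathcal A$ is the set of affine functions $\ell$ with $|\nabla\ell|=1$, and $\mathcal P$ is the set of nonnegative symmetric matrices of trace one. We write $H_e$ when $\ell=\langle e,\cdot\rangle$. A point $x_0\in\Gamma_u$ is \emph{regular} if $u_{x_0,r_k}\to H_e$ locally uniformly for some unit vector $e$ and some $r_k\downarrow0$, and \emph{singular} otherwise. This defines $\Reg(w)$ and $\Sing(w)$.

\section{Blow up limits}\label{s:blowup}

\subsection{Global solutions}
Here and in Section~\ref{ss:flat} we use that a continuous nonnegative function is subharmonic as soon as it is subharmonic on the set where it is positive.

\begin{proposition}\label{p:global}
Let $v$ be a global solution. Then either $v=q_P$ for some $P\in\mathcal P$, or $v_{s_k}\to H_e$ in $C^1_{\rm loc}(\R^n)$ for some unit vector $e$ and some $s_k\downarrow0$.
\end{proposition}

\begin{proof}
Let $Z:=\{v=0\}$. As $\Delta v$ is bounded, $v\in W^{2,2}_{\rm loc}$ and $\nabla^2v=0$ a.e.\ on $Z$. If $x$ has distance $d>0$ from $Z$, then $\Delta v=1$ and $0\leq v\leq Cd^2$ in $B_d(x)$, so $\|\nabla^2v(x)\|\leq C$. Thus $\nabla v$ is Lipschitz on $\R^n$, and $\Delta v=1-\chi_Z$.

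\smallskip
\emph{Step 1: $v$ is convex.} Fix $\xi\in\R^n$ and consider the bounded function
\[
\phi(x):=2v(x)-v(x+\xi)-v(x-\xi).
\]
Suppose that $m:=\sup\phi>0$. Where $\phi>0$ we have $v>0$, hence $\Delta\phi\geq0$. So $\phi_+$ is subharmonic, and for every $y$
\[
\phi_+(y)\leq\fint_{B_R(y)}\phi_+\dd x=\fint_{B_R}\phi_+\dd x+o(1)\qquad\text{as }R\to\infty .
\]
Therefore $\fint_{B_R}(m-\phi_+)\dd x\to0$. Since $0\leq m-\phi\leq C(m-\phi_+)$, it follows that $\phi(R\,\cdot)\to m$ in $L^1_{\rm loc}(\R^n)$. On the other hand, along a sequence $R\to\infty$ for which $v_R$ has a limit $W$,
\[
\phi(Rx)=R^2\big(2v_R(x)-v_R(x+\xi/R)-v_R(x-\xi/R)\big)\longrightarrow-\partial_{\xi\xi}W
\]
in the sense of distributions. Thus $\partial_{\xi\xi}W=-m$ on $\R^n$, which is impossible as $W\geq0$. Hence $\phi\leq0$ for every $\xi$, and $v$ is convex.

\smallskip
\emph{Step 2: conclusion.} If $Z$ is negligible, then $\Delta v=1$ and $0\leq v\leq C|x|^2$, so $v=q_P$ by Liouville's theorem. Otherwise the convex set $Z$ has interior points. Since $0\in\partial Z$, we may assume $Z\subset\{x_n\leq0\}$. As $s\downarrow0$, the sets $s^{-1}Z$ increase to a cone $\Sigma\subset\{x_n\leq0\}$ with nonempty interior. Let $V$ be a limit of $v_{s_k}$ with $s_k\downarrow0$. It is convex, its gradient is Lipschitz, and
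\[
\Delta V=1-\chi_\Sigma,\qquad V=0\ \text{ on }\Sigma .
\]
For every $s>0$ the function $V-V_s$ is harmonic in $\R^n$ and vanishes on $\Sigma$. So it vanishes identically, and $V$ is $2$-homogeneous.

Let $\xi\in-\Sigma$. Letting $t\to\infty$ in $0=V(-t\xi)\geq V(x)-\langle\nabla V(x),x+t\xi\rangle$, we see that $\gamma:=\partial_\xi V\geq0$. Both $\gamma$ and $x_n$ are Lipschitz, $1$-homogeneous, and harmonic in $\{x_n>0\}$. In Green's identity on $D:=B_1\cap\{x_n>0\}$ the spherical terms therefore cancel, and
\[
0=\int_{\partial D}(x_n\partial_\nu\gamma-\gamma\,\partial_\nu x_n)\dd\HH=\int_{B_1\cap\{x_n=0\}}\gamma\dd\HH .
\]
Hence $\partial_\xi V=0$ on $\{x_n=0\}$. These vectors $\xi$ span $\R^n$, so $\nabla V=0$ and $V=0$ on $\{x_n=0\}$. One of them has $\xi_n>0$, and then $\partial_\xi V\geq0$ and $V\geq0$ give $V=0$ on $\{x_n\leq0\}$. Thus $V-H_{e_n}$ is harmonic in $\R^n$ and vanishes on a half-space, so $V=H_{e_n}$.
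\end{proof}

\subsection{Improvement of flatness}\label{ss:flat}
We first note that, for $r\leq r_0$ and $\ell\in\mathcal A$,
\begin{equation}\label{e:centre}
\|u_r-H_\ell\|_{L^\infty(B_1)}\leq\eps<\vartheta\qquad\Longrightarrow\qquad|\ell(0)|\leq\sqrt{\eps/\vartheta}.
\end{equation}
If $\ell(0)\geq0$ this follows from $u_r(0)=0$. If $\ell(0)<0$ it follows from \eqref{e:nondeg} with $y=0$ and $s=\min\{|\ell(0)|,1\}$, because $u_r\leq\eps$ on $B_s$.

\begin{lemma}\label{l:flat}
There are $\rho\in(0,\frac14)$, $C_1>0$ and $\eps_0\in(0,\vartheta)$ with the following property. Let $x_0\in\Gamma_u\cap K$, $r\leq r_0$ and $\ell\in\mathcal A$ satisfy
\[
\|u_r-H_\ell\|_{L^\infty(B_1)}\leq\eps\leq\eps_0,\qquad r^\alpha\leq\eps_0\,\eps .
\]
Then there is $\ell'\in\mathcal A$ with
\[
\|u_r-H_{\ell'}\|_{L^\infty(B_\rho)}\leq\rho^{2+\alpha}\eps,\qquad\|\ell'-\ell\|_{L^\infty(B_1)}\leq C_1\eps .
\]
\end{lemma}

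\begin{proof}
The constants $\rho$ and $C_1$, which depend only on $n$ and $\alpha$, are chosen at the end. If no $\eps_0$ works, there are counterexamples $u_k=u_{x_k,r_k}$, $\ell_k$, $\eps_k$ with $\eps_k\to0$ and $r_k^\alpha=o(\eps_k)$. Write $\A_k,f_k,\zeta_k$ for the corresponding terms in \eqref{e:pde r}, and $H_k:=H_{\ell_k}$. After a rotation, $\ell_k=x_n+\ell_k(0)$. Put $\sigma_k:=3\sqrt{\eps_k/\vartheta}$. By \eqref{e:centre} and \eqref{e:nondeg}, for large $k$
\begin{equation}\label{e:strip}
u_k,H_k>0\ \text{ in }B_1\cap\{x_n>\sigma_k\},\qquad u_k=H_k=0\ \text{ in }B_{3/4}\cap\{x_n\leq-\sigma_k\}.
\end{equation}

With $N$ the fundamental solution of the Laplacian, set
\[
z_k:=N*\big(\chi_{B_1}(f_k-1)\big)+\diw\Big(N*\big(\chi_{B_1}(\Id-\A_k)\nabla u_k\big)\Big),
\]
so that $\Delta(u_k-z_k)=1-\zeta_k$ in $B_1$. Since $N$ and $\nabla N$ are locally integrable, $z_k$ is continuous, and \eqref{e:bounds} gives $\tau_k:=\eps_k^{-1}\|z_k\|_{L^\infty(B_1)}\to0$. The functions
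\[
v_k:=\frac{u_k-z_k-H_k}{\eps_k}\qquad\text{satisfy}\qquad
|v_k|\leq1+\tau_k,\quad\eps_k\Delta v_k=\chi_{\{H_k=0\}}-\zeta_k\quad\text{in }B_1 .
\]
Where $v_k>\tau_k$ we have $u_k>0$, so $\Delta v_k\geq0$. Where $v_k<-\tau_k$ we have $H_k>0$, so $\Delta v_k\leq0$. Hence $(|v_k|-\tau_k)_+$ is subharmonic in $B_1$. It is at most $1$, and by \eqref{e:strip} it vanishes in $B_{3/4}\cap\{t\leq0\}$, where $t:=x_n+\sigma_k$. Write $x=(x',x_n)$. For $|y'|<\frac12$ and $\sigma_k\leq\frac18$, the maximum principle in $B_{3/4}\cap\{t>0\}$ bounds it by the superharmonic function $64(|x'-y'|^2+2nt-nt^2)$. Taking $y'=x'$, we obtain
\begin{equation}\label{e:barrier}
|v_k|\leq\tau_k+128n\,(x_n+\sigma_k)_+\qquad\text{in }B_{1/2}.
\end{equation}

By \eqref{e:strip}, $v_k$ is harmonic in $B_1\cap\{x_n>\sigma_k\}$. Together with \eqref{e:barrier}, this shows that a subsequence converges uniformly in $B_{1/2}$ to a continuous function $v$, with $|v|\leq1$, which is harmonic for $x_n>0$ and vanishes for $x_n\leq0$. By odd reflection and Taylor's formula there is an affine function $m$, independent of $x_n$, such that
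\[
|v-(x_n)_+m|\leq C_n|x|^3\ \text{ in }B_{1/4},\qquad\|m\|_{L^\infty(B_1)}\leq C_n,
\]
with $C_n$ dimensional. Since $\nabla m\perp e_n$, the function
\[
\ell'_k:=\frac{\ell_k+\eps_km}{\sqrt{1+\eps_k^2|\nabla m|^2}}=\ell_k+\eps_km+O(\eps_k^2)
\]
belongs to $\mathcal A$. As $\ell_k(0)\to0$, we have $H_{\ell'_k}=H_k+\eps_k(x_n)_+m+o(\eps_k)$ uniformly in $B_1$. Therefore
\[
\|u_k-H_{\ell'_k}\|_{L^\infty(B_\rho)}\leq\big(C_n\rho^3+o(1)\big)\eps_k .
\]
If $C_1:=C_n+1$ and $C_n\rho^3<\rho^{2+\alpha}$, this is a contradiction for large $k$.
\end{proof}

We decrease $r_0$ so that $r_0^\alpha\leq\eps_0^2$.

\begin{corollary}\label{c:flat}
Let $x_0\in\Gamma_u\cap K$, and assume $\|u_r-H_\ell\|_{L^\infty(B_1)}\leq\eps_0$ for some $r\leq r_0$ and $\ell\in\mathcal A$. Then there is a unit vector $e=e(x_0)$ with
\[
|u_r(x)-H_e(x)|\leq C|x|^{2+\alpha}\qquad\text{for }x\in B_1 .
\]
In particular, $x_0$ is regular.
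\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:flat} successively at the scales $\rho^jr$, with $\eps=\rho^{j\alpha}\eps_0$. Scaling back, we find $\ell_j\in\mathcal A$, $j\geq0$, with
\[
\|u_r-H_{\ell_j}\|_{L^\infty(B_{\rho^j})}\leq\eps_0\rho^{j(2+\alpha)},\qquad
\|\ell_{j+1}-\ell_j\|_{L^\infty(B_{\rho^j})}\leq C\rho^{j(1+\alpha)},
\]
and $|\ell_j(0)|\leq\rho^j$ by \eqref{e:centre}. Summing the increments of $\nabla\ell_j$ and of $\ell_j(0)$, we get a unit vector $e$ with $|\nabla\ell_j-e|\leq C\rho^{j\alpha}$, and $|\ell_j(0)|\leq C\rho^{j(1+\alpha)}$. Hence $|H_{\ell_j}-H_e|\leq C\rho^{j(2+\alpha)}$ in $B_{\rho^j}$. Given $x\neq0$, choose $j$ with $\rho^{j+1}\leq|x|<\rho^j$.
\end{proof}

\subsection{Green's identity at singular points}
Consider the matrix field
\[
\TT(x):=\frac{n\,x\otimes x-|x|^2\,\Id}{|x|^{n+2}},
\]
a multiple of the Hessian of the fundamental solution. It is trace free, $(-n)$-homogeneous, harmonic away from the origin, and has zero mean on spheres centred there. For $x_0\in\Gamma_u\cap K$ and $r\leq r_0$, define the symmetric matrix of trace one
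\begin{equation}\label{e:M}
M(r)=M_{x_0}(r):=\frac{\Id}{n}+\fint_{\partial B_1}\big(\langle\A_r\nabla u_r,x\rangle+nu_r\big)\,\TT\dd\HH .
\end{equation}
It is bounded by \eqref{e:bounds}, and for fixed $r$ it is continuous in $x_0$. The normalization is chosen so that
\begin{equation}\label{e:reproduce}
\frac{\Id}{n}+\fint_{\partial B_1}\big(\langle\nabla q_P,x\rangle+nq_P\big)\,\TT\dd\HH=P\qquad\text{for all }P\in\mathcal P .
\end{equation}
Indeed, the bracket equals $\frac{n+2}{2}\langle Px,x\rangle$, and the means of $\langle Px,x\rangle$ and $\langle Px,x\rangle\,x\otimes x$ on $\partial B_1$ are $\frac1n$ and $\frac{2P+\Id}{n(n+2)}$.

\begin{lemma}\label{l:green}
$M$ is locally Lipschitz on $(0,r_0]$, and for a.e.\ $r$
\begin{equation}\label{e:ode}
rM'(r)=\fint_{\partial B_1}\zeta_r\,(\Id-n\,x\otimes x)\dd\HH+O(r^\alpha),
\end{equation}
uniformly in $x_0\in\Gamma_u\cap K$.
\end{lemma}

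\begin{proof}
Let $T$ be an entry of $\TT$. In $B_2\setminus\{0\}$ the vector field $X_r:=T\A_r\nabla u_r-u_r\nabla T$ is continuous, and its divergence is the locally bounded function
\[
b_r:=(f_r-\zeta_r)\,T+\langle(\A_r-\Id)\nabla u_r,\nabla T\rangle .
\]
By mollification, the divergence theorem holds for $X_r$ on every annulus $B_1\setminus B_s$. By homogeneity, the flux of $X_r$ through $\partial B_s$ is $\HH(\partial B_1)$ times the corresponding entry of $M(sr)-\Id/n$, and $b_r(tx)=t^{-n}b_{tr}(x)$. In polar coordinates, that entry of $M(r)-M(sr)$ is therefore
\[
\int_{sr}^r\frac{\mathrm{d}t}{t}\fint_{\partial B_1}b_t\dd\HH .
\]
Finally, $b_t=T-\zeta_tT+O(t^\alpha)$ on $\partial B_1$ by \eqref{e:bounds}, and $T$ has zero mean.
\end{proof}

\begin{proposition}\label{p:singular}
Let $E:=\Sing(w)\cap K$. There is a continuous map $P:E\to\mathcal P$ such that $u_{x_0,r}\to q_{P(x_0)}$ in $C^1(\overline{B}_1)$ as $r\downarrow0$, uniformly for $x_0\in E$.
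\end{proposition}

\begin{proof}
Let $v$ be a limit of $u_{x_k,r_k}$, with $x_k\in E$ and $r_k\to0$. Then $v=q_P$ for some $P\in\mathcal P$. Otherwise Proposition~\ref{p:global} would give $s$ and $e$ with $\|v_s-H_e\|_{L^\infty(B_1)}<\eps_0$. The same inequality would hold for $u_{x_k,sr_k}$ with $k$ large, and $x_k$ would be regular by Corollary~\ref{c:flat}. By \eqref{e:reproduce} we also have $M_{x_k}(r_k)\to P$.

By compactness, there is thus a nondecreasing function $\omega$ with $\omega(0^+)=0$ such that, for all $x_0\in E$ and $r\leq r_0$, some $P_r=P_{x_0,r}\in\mathcal P$ satisfies
\begin{equation}\label{e:omega}
\|u_r-q_{P_r}\|_{C^1(\overline B_1)}+\|M(r)-P_r\|\leq\omega(r).
\end{equation}
Since $u_r=0$ wherever $\zeta_r>0$, it follows that
\begin{equation}\label{e:contact}
\langle M(r)x,x\rangle\leq2\omega(r)\qquad\text{if }|x|=1\text{ and }\zeta_r(x)>0 .
\end{equation}

Fix $R\leq r_0$ with $2n\omega(R)\leq1$, and set
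\[
Q:=\big(1-2n\omega(R)\big)P_R+2\omega(R)\,\Id .
\]
Then $Q\in\mathcal P$, $Q\geq2\omega(R)\Id$ and $\|M(R)-Q\|\leq C\omega(R)$. Take the scalar product of \eqref{e:ode} with the trace free matrix $M(r)-Q$. By \eqref{e:contact}, for a.e.\ $r\leq R$,
\begin{equation}\label{e:monotone}
\frac r2\,\frac{\mathrm{d}}{\mathrm{d}r}\|M(r)-Q\|^2
=n\fint_{\partial B_1}\zeta_r\,\big\langle(Q-M(r))x,x\big\rangle\dd\HH+O(r^\alpha)\geq-Cr^\alpha .
\end{equation}
Integration gives $\|M(r)-Q\|^2\leq C\omega(R)^2+CR^\alpha$, and so
\[
\|M(r)-M(R)\|\leq C\big(\omega(R)+R^{\alpha/2}\big)\qquad\text{for all }r\leq R .
\]
Thus the continuous maps $x_0\mapsto M_{x_0}(r)$ converge uniformly on $E$ as $r\downarrow0$. By \eqref{e:omega}, their limit has the required properties.
\end{proof}

\section{Free boundary analysis}\label{s:fb}

Both parts of the theorem now follow from Whitney's extension theorem, a tool introduced in the study of the singular set by Caffarelli \cite{Caf98}.

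\begin{proof}[Proof of Theorem~\ref{t:main}]
The regularity of $w$ is contained in Proposition~\ref{p:pde}.

\smallskip
(i) Let $x_0$ be regular, and let $K\subset\Omega$ be a closed ball centred at $x_0$. There are $r\leq r_0$ and $e$ such that $\|u_{y,r}-H_e\|_{L^\infty(B_1)}<\eps_0$ for $y=x_0$. By continuity this holds for all $y\in E:=\Gamma_u\cap\overline{B_\delta(x_0)}$, if $\delta$ is small. By Corollary~\ref{c:flat} all these points are regular, so $\Reg(w)$ is relatively open. Set
\[
a(y):=\LL(y)^{-1}e(y),\qquad\ell_y(x):=\langle a(y),x-y\rangle .
\]
Then $c\leq|a(y)|\leq C$, and in the original variables the corollary gives
\begin{equation}\label{e:expansion}
\big|u(x)-\tfrac12\big(\ell_y(x)\big)_+^2\big|\leq C|x-y|^{2+\alpha}\qquad\text{for }y\in E,\ |x-y|\leq c,
\end{equation}
where $c,C>0$ may depend on $r$ but not on $\delta$.

Let $y,y'\in E$ and $d:=|y-y'|>0$. On the ball $B$ with radius $d$ and centre $y+2d\,a(y)/|a(y)|$ we have $\ell_y\geq cd$. If $\delta$ is small, \eqref{e:expansion} gives $|\ell_y^2-(\ell_{y'})_+^2|\leq Cd^{2+\alpha}$ on $B$, which forces $\ell_{y'}>0$ and $|\ell_y-\ell_{y'}|\leq Cd^{1+\alpha}$ there. Since $\ell_y-\ell_{y'}$ is affine, we can bound its gradient and its value at $y'$:
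\[
|a(y)-a(y')|\leq Cd^\alpha,\qquad|\langle a(y),y'-y\rangle|\leq Cd^{1+\alpha}.
\]
Theorem~\ref{t:whitney} provides $G\in C^{1,\alpha}(\R^n)$ with $G=0$ on $E$ and $\nabla G(x_0)=a(x_0)\neq0$. In a small cylinder $U\subset B_\delta(x_0)$ around $x_0$, the set $\{G=0\}$ is a $C^{1,\alpha}$ graph containing $\Gamma_u\cap U$, and the sets $U^\pm:=U\cap\{\pm G>0\}$ are connected. They do not meet $\Gamma_u$, so on each of them $u$ is either positive or identically zero.

For small $t>0$, \eqref{e:expansion} gives $u(x_0+ta(x_0))>0$. It also gives $u\leq Ct^{2+\alpha}$ on the ball with centre $x_0-ta(x_0)$ and radius $t|a(x_0)|$, so $u(x_0-ta(x_0))=0$ by Proposition~\ref{p:growth}. Hence $u>0$ in $U^+$ and $u=0$ in $U^-$, which means that $\Gamma_u\cap U=\{G=0\}\cap U$.

\smallskip
(ii) By Proposition~\ref{p:singular}, every singular point $y$ has a unique blow up limit $q_{P(y)}$. Let
\[
S_k:=\{y\in\Sing(w):\ \dim\ker P(y)=k\}.
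\]
As $P(y)$ has trace one, $\Sing(w)=\bigcup_{k=0}^{n-1}S_k$. Let $x_0\in S_k$, and let $K\subset\Omega$ be a closed ball centred at $x_0$. The set $E:=\Sing(w)\cap K$ is compact by (i). By Proposition~\ref{p:singular}, the field $\mathbb B(y):=\LL(y)^{-1}P(y)\LL(y)^{-1}$ is continuous on $E$, and
\[
\nabla u(x)=\mathbb B(y)(x-y)+o(|x-y|)\qquad\text{uniformly for }y\in E .
\]
Since $\nabla u=0$ on $E$, Theorem~\ref{t:whitney} applies to each row of $\mathbb B$. It yields $G\in C^1(\R^n;\R^n)$ with $G=0$ and $\nabla G=\mathbb B$ on $E$. The matrix $\mathbb B(x_0)$ has rank $n-k$, so $n-k$ components of $G$ have independent gradients at $x_0$. In a neighbourhood of $x_0$ their common zero set is a $k$-dimensional $C^1$ submanifold, and it contains all the singular points in that neighbourhood. Countably many such neighbourhoods cover $S_k$.
\end{proof}

\begin{remark}\label{r:endpoint}
As pointed out in \cite[Section~2]{FGS15}, Lipschitz coefficients do not give $w\in C^{1,1}_{\rm loc}(\Omega)$. Here is an explicit example. Let
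\[
w:=1+x_1+\tfrac12x_2^2+x_1x_2\log|x|,\qquad F:=\frac{n+2}{n}\,\frac{x_1x_2}{|x|^2}\,x,
\]
so that $F$ is Lipschitz, $\nabla w(0)=e_1$ and $\Delta w=1+\diw F$. On a small ball $\Omega$ centred at the origin, set
\[
\A:=\Id+\frac{\langle F,\nabla w\rangle\,\Id-F\otimes\nabla w-\nabla w\otimes F}{|\nabla w|^2}.
\]
This field is symmetric and $\A(0)=\Id$. It is Lipschitz, because $|F|\,\|\nabla^2w\|\leq C|x|(1+|\log|x||)$. Moreover $\A\nabla w=\nabla w-F$, whence $\diw(\A\nabla w)=1$. Being positive, $w$ is the minimizer for $\psi=0$, $h=1$ and its own boundary values, and (H1)--(H3) hold with $\alpha=1$. However, $\partial_{12}w$ is unbounded near the origin.
\end{remark}

\end{document}
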